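# Differential equations for the triangular factors of the universal R-matrix in all untwisted affine types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Khoroshkin and Pakuliak showed that the triangular factors of the universal R-matrix of $U_q(\widehat{\mathfrak{sl}}_2)$ satisfy differential equations whose coefficients are single contour integrals of screened half-currents. We prove such equations for every simple Lie algebra $\mathfrak g$ and every Dynkin node $i$. The numerical coefficients are given by the inverse Shapovalov form of one simple module of the quantum loop algebra. For $\mathfrak{sl}_{r+1}$ we obtain a closed formula indexed by partitions. For transcendental $q$, the usual screening operators suffice at the node $i$ if and only if $i$ is cominuscule. At the other nodes, higher screening operators are needed.

## 1. Previous results

The universal R-matrix of an untwisted quantum affine algebra $U_q(\hat{\mathfrak g})$ has the form $(R^-)^{21}\mathcal K R^+$, where $\mathcal K$ is an explicit exponential of Cartan generators. The factors $R^+$ and $R^-$ are denoted $\mathcal R_{+,-}$ and $\mathcal R_{-,+}$ in [DKP]. For $\mathfrak g=\mathfrak{sl}_2$, the main theorem of [DKP] reads, in the notation of Section 2,
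$$\tau\frac{dR^+}{d\tau}=R^+I^+,\qquad \tau\frac{dR^-}{d\tau}=I^-R^-,$$
$$I^\pm=\sum_{n\ge1}\frac{(-1)^{n-1}(q^{-1}-q)\,\tau^n}{[n]!\,[n-1]!}\oint S^{n-1}f^\pm(z)\otimes S^{n-1}e^\mp(z).$$

The following is known in higher rank.

- The factors $R^\pm$ are infinite ordered products of $q$-exponentials of affine root vectors [KT, Da].
- An integral formula for the R-matrix of the Drinfeld coproduct was proposed in [DKP2]. For general $\mathfrak g$ it depends on conjectural integration cycles.
- The projection method of [ER] was extended to all $\mathfrak g$ in [EKP]. In type A, projections of products of currents were computed in [KP], using screenings for the composed currents attached to roots.
- Neguț [Ne] obtained slope factorizations of R-matrices for general quantum loop algebras, and a formula for the pairing in all finite types.
- Zhang [Zh] expressed $R^\pm$ through Theta series when one leg is evaluated in a finite-dimensional module. These series have been computed explicitly for $U_q(\widehat{\mathfrak{sl}}_2)$ and $U_q(\widehat{\mathfrak{sl}}_3)$; see [Mi].

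To my knowledge, the equations above were known only for $\mathfrak{sl}_2$. Theorems 1–3 below are new. They concern the universal elements, with neither leg evaluated in a representation.

We use the projections of [ER, DKP] and the description of composed currents by the adjoint action from [DK, DKP, KP]. Lemma 6 is a version of the classical Dynkin operator identity; see [PR]. The main new point is that the composed currents form a simple module (Lemma 5). This replaces all residue computations.

## 2. Setting and results

### 2.1. Notation and standard facts

Let $\mathfrak g$ have simple roots $\alpha_1,\dots,\alpha_r$ and highest root $\theta$. Short roots have square length 2. We write $\beta=\sum\beta_j\alpha_j$ for elements of the positive root cone. Let $q\in\mathbb C^\times$ not be a root of unity, and put
$$b_{jk}=(\alpha_j,\alpha_k),\qquad q_j=q^{b_{jj}/2},\qquad \kappa_j=\frac1{q_j^{-1}-q_j},\qquad g_{jk}(x)=\frac{q^{b_{jk}}-x}{1-q^{b_{jk}}x}.$$
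Note that $g_{jk}(x)g_{jk}(1/x)=1$. As usual $[n]=(q^n-q^{-n})/(q-q^{-1})$. The symbol $\oint$ takes the constant term in $z$.

Let $U_e$ and $U_f$ be the algebras generated by the modes of the Drinfeld currents $e_j(z)=\sum e_{j,n}z^{-n}$ and $f_j(z)=\sum f_{j,n}z^{-n}$. We give both $e_{j,n}$ and $f_{j,n}$ *content* $\alpha_j$ and *degree* $n$. The augmentation is $\varepsilon$, and $A^\varepsilon=A\cap\ker\varepsilon$.

These two algebras do not involve the central element. We may therefore regard them as subalgebras of the quantum loop algebra $\mathcal U=U_e\otimes U_0\otimes U_f$, where the commutative algebra $U_0$ is generated by the modes of $\psi_j^\pm(w)$. In $\mathcal U$,
$$f_k(z)\psi_j^\pm(w)=g_{jk}(z/w)\,\psi_j^\pm(w)f_k(z),\tag{1}$$
$$[f_j(z),e_k(w)]=\delta_{jk}\kappa_j\,\delta(z/w)\big(\psi_j^+(w)-\psi_j^-(w)\big),\tag{2}$$
$$(z-q^{-b_{jk}}w)f_k(z)f_j(w)=(q^{-b_{jk}}z-w)f_j(w)f_k(z).\tag{3}$$
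Rational functions attached to $\psi^\pm(w)$ are expanded in $w^{\mp1}$. The algebra $U_f$ is presented by (3) and the Serre relations. The relations for the $e$'s are obtained from the anti-involution $t$ that exchanges $e_{j,n}$ with $f_{j,n}$ and fixes $U_0$.

The Drinfeld pairing is
$$\langle f_{j_1}(z_1)\cdots f_{j_n}(z_n),\,e_{l_1}(w_1)\cdots e_{l_n}(w_n)\rangle=\sum_{s\in \mathfrak S_n}\prod_k\kappa_{j_k}\delta_{j_k,l_{s(k)}}\delta\Big(\frac{z_k}{w_{s(k)}}\Big)\prod_{\substack{k<m\\ s(k)>s(m)}}g_{j_kj_m}\Big(\frac{z_k}{z_m}\Big),\tag{4}$$
with each $g$ expanded at $0$.

For $x\in\{e,f\}$ let $U_x^\pm=U_x\cap U_q(\hat{\mathfrak b}_\pm)$, where $U_q(\hat{\mathfrak b}_\pm)$ are the Drinfeld–Jimbo Borel subalgebras. We use the following standard facts; see [Be], [Da], [EKP, §3], [HJ, §2] and [Ne, §3].

- **(F1)** The algebra $U_x^\pm$ is graded by content and degree. Its components are finite-dimensional and lie in degrees $d$ with $\pm d\ge0$. It contains $x_{j,n}$ for $\pm n>0$. The algebra $U_f^-$ is generated by the $f_{j,n}$ with $n\le0$, and $U_e^+$ by the $e_{j,n}$ with $n\ge0$. The degree 0 part of $U_f^+$ is $\mathbb C$. Its degree 1 part has one basis vector for each positive root, of that content.
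- **(F2)** Multiplication gives bijections $U_x^+\otimes U_x^-\to U_x$ and $U_x^-\otimes U_x^+\to U_x$.
- **(F3)** The pairings $U_f^\pm\times U_e^\mp\to\mathbb C$ are nondegenerate. For $x_\pm\in U_f^\pm$ and $y_\pm\in U_e^\pm$,
$$\langle x_+x_-,y_-y_+\rangle=\langle x_+,y_-\rangle\langle x_-,y_+\rangle .$$

The factor $R^\pm$ is the canonical tensor of the pairing $U_f^\pm\times U_e^\mp\to\mathbb C$ [DKP, EKP]. Let $R^\pm_\beta$ be its part of content $\beta$, and put $R^\pm(\tau)=\sum_\beta R^\pm_\beta\tau^\beta$, where $\tau^\beta=\prod\tau_j^{\beta_j}$.

### 2.2. Half-currents and screenings

Define projections $P^\pm:U_x\to U_x^\pm$ by
$$P^+(u_-u_+)=\varepsilon(u_-)u_+,\qquad P^-(u_-u_+)=u_-\varepsilon(u_+).$$
The half-currents are $x_i^\pm(z)=P^\pm x_i(z)$. Thus $f_i^+,f_i^-,e_i^+,e_i^-$ contain the modes with $n>0$, $n\le0$, $n\ge0$, $n<0$ respectively. We omit the minus signs that [DKP] put in $e^-$ and $f^-$.

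For $u$ of content $\beta$ and $n>0$, define
$$\begin{aligned}
u\in U_x^+:&\quad S_{j,0}u=u\,x_{j,0}-q^{-(\alpha_j,\beta)}x_{j,0}\,u,& S_{j,n}u&=P^+(u\,x_{j,-n}),\\
u\in U_x^-:&\quad S_{j,0}u=x_{j,0}\,u-q^{(\alpha_j,\beta)}u\,x_{j,0},& S_{j,n}u&=P^-(x_{j,n}\,u).
\end{aligned}$$
These operators preserve $U_x^\pm$ (Lemma 1). The $q$-commutators $S_j=S_{j,0}$ are the *ordinary screenings* of [DKP]. We call the others *higher screenings*.

A *word* is a sequence $\mathbf a=((j_1,n_1),\dots,(j_k,n_k))$ with all $n_s\ge0$. Its content is $\sum\alpha_{j_s}$. Put
$$|\mathbf a|=\sum n_s,\qquad S_{\mathbf a}=S_{j_k,n_k}\cdots S_{j_1,n_1}.$$
The word is *ordinary* if $|\mathbf a|=0$.

### 2.3. The module $M_i$

Let $M_i$ be the simple right $\mathcal U$-module generated by a vector $v$ with
$$v\,e_j(z)=0,\qquad v\,\psi_j^\pm(w)=g_{ij}(1/w)\,v .$$
It is graded by content, $M_i=\bigoplus_\beta M_{i,\beta}$, where we give $v$ content $\alpha_i$.

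Let $\sigma$ be the anti-involution of $\mathcal U$ given by $x_j(z)\mapsto x_j(1/z)$ and $\psi_j^\pm(z)\mapsto\psi_j^\mp(1/z)$. It turns $M_i$ into the left module of highest $\ell$-weight $(g_{ij}(w))_j$. In $q$-character notation this is $L(A_{i,1}^{-1})$. Its highest weight is $-\alpha_i$.

For words $\mathbf a$ as above and $\mathbf b=((l_1,p_1),\dots,(l_k,p_k))$ of equal content, define a number $G_i(\mathbf a,\mathbf b)$ by
$$v\,f_{j_1,-n_1}\cdots f_{j_k,-n_k}\,e_{l_k,p_k}\cdots e_{l_1,p_1}=G_i(\mathbf a,\mathbf b)\,v .$$
It is computed from (1) and (2). On words of content $\beta-\alpha_i$, this matrix has finite rank $\dim M_{i,\beta}$ (Lemma 2).

### 2.4. Results

**Theorem 1.** *For each node $i$ and each $\beta$, let $G$ be any invertible submatrix of maximal size of $G_i$ on words of content $\beta-\alpha_i$. Put*
$$I^{i,\pm}_\beta=(q_i^{-1}-q_i)\sum_{\mathbf a,\mathbf b}(G^{-1})_{\mathbf b\mathbf a}\oint z^{\pm(|\mathbf a|-|\mathbf b|)}\,S_{\mathbf a}f_i^\pm(z)\otimes S_{\mathbf b}e_i^\mp(z),\tag{5}$$
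*an empty sum being zero, and $I^{i,\pm}(\tau)=\sum_\beta I^{i,\pm}_\beta\tau^\beta$. Then*
$$\tau_i\frac{\partial R^+}{\partial\tau_i}=R^+\,I^{i,+},\qquad \tau_i\frac{\partial R^-}{\partial\tau_i}=I^{i,-}\,R^-.\tag{6}$$
*Choose a node $i(\gamma)$ in the support of each $\gamma\neq0$. Then*
$$R^+_\beta=\sum_{0=\gamma^0<\gamma^1<\dots<\gamma^m=\beta}\ \overrightarrow{\prod_{1\le s\le m}}\ \frac{I^{\,i(\gamma^s),+}_{\gamma^s-\gamma^{s-1}}}{(\gamma^s)_{i(\gamma^s)}}.\tag{7}$$
*The same formula with $I^{i,-}$ and the opposite order of factors gives $R^-_\beta$.*

A node $i$ is *cominuscule* if $\theta_i=1$.

**Theorem 2.**

(a) *If $i$ is cominuscule, all words in (5) can be taken ordinary. Then $G$ is the Shapovalov form of the simple $U_q(\mathfrak g)$-module of highest weight $-\alpha_i$.*

(b) *In types $A,B,C,D,E_6,E_7$, a suitable choice of $i(\gamma)$ in (7) expresses $R^\pm$ through half-currents and ordinary screenings alone.*

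(c) *For $\mathfrak{sl}_{r+1}$, take $i(\gamma)$ to be the smallest node in the support of $\gamma$. Then (7) involves only the $I^{i,\pm}_\beta$ with $\beta=n_i\alpha_i+\dots+n_r\alpha_r$. These vanish unless $n_i\ge\dots\ge n_r\geq 0$ and $n_i\ge1$, and in that case*
$$I^{i,\pm}_\beta=\frac{(-1)^{n_i-1}(q^{-1}-q)}{[n_i]!\,[n_i-1]!}\prod_{j=i+1}^r\frac{[n_{j-1}-n_j]!}{[n_{j-1}]!\,[n_j]!}\ \oint S_\beta f_i^\pm(z)\otimes S_\beta e_i^\mp(z),$$
*where $S_\beta=S_r^{n_r}\cdots S_{i+1}^{n_{i+1}}S_i^{n_i-1}$.*

The case $r=1$ recovers the main theorem of [DKP] and its integral solution.

**Theorem 3 (sharpness).**

(a) *For all large $d$, the part of $I^{i,+}_\beta$ whose first leg has degree $d$ has tensor rank exactly $\dim M_{i,\beta}$. So the size of the matrix in (5) cannot be reduced.*

(b) *Let $q$ be transcendental and $i$ not cominuscule. Then, for some root $\beta$, the first leg of $I^{i,+}_\beta$ does not lie in the span of the elements $S_{\mathbf a}f_{i,n}$ with $\mathbf a$ ordinary and $n>0$.*

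From now on $i$ is fixed, $M=M_i$ and $U=U_f$.

## 3. Preliminaries

Put $\Psi_j^\pm(w)x=\psi_j^\pm(w)^{-1}x\,\psi_j^\pm(w)$ for $x\in U$. On content $\beta$, the constant term of $\Psi_j^\pm(w)$ is $q^{\pm(\alpha_j,\beta)}$.

By (1), (2) and the triangular decomposition, there are operators $\partial_j^\pm(w)=\sum_n\partial^\pm_{j,n}w^{-n}$ on $U$ such that
$$[x,e_j(w)]=\kappa_j\big(\psi_j^+(w)\,\partial_j^+(w)x-\psi_j^-(w)\,\partial_j^-(w)x\big),\tag{8}$$
$$\partial_j^\pm(w)f_{k,n}=\delta_{jk}w^n,\qquad \partial_j^\pm(w)(xy)=(\partial_j^\pm(w)x)\,y+(\Psi_j^\pm(w)x)\,\partial_j^\pm(w)y.\tag{9}$$
The operator $\partial^\pm_{j,n}$ raises the degree by $n$. Comparing (9) with (4) gives
$$\langle x,e_j(w)y\rangle=\kappa_j\langle\partial_j^+(w)x,y\rangle,\qquad \langle x,y\,e_j(w)\rangle=\kappa_j\langle\Psi_j^-(w)^{-1}\partial_j^-(w)x,y\rangle.\tag{10}$$

Two symmetries are also visible in (4). First, $\langle\sigma x,\sigma y\rangle=\langle x,y\rangle$. Second, the isomorphism $\omega:U_f\to U_e$ given by $f_{j,n}\mapsto e_{j,-n}$ satisfies $\langle x,\omega x'\rangle=\langle x',\omega x\rangle$.

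**Lemma 1.** *An element $x\in U$ lies in $U_f^+$ if and only if $\partial_k^-(w)x\in wU[[w]]$ for all $k$. The operators $S_{j,0}$ preserve each of the four algebras $U_x^\pm$.*

*Proof.* By (F1)–(F3), $U_f^+$ is the orthogonal complement of $\sum_k\sum_{n\ge0}U_e\,e_{k,n}$. The first claim now follows from (10).

Let $x\in U_f^+$ have content $\beta$, and put $c=q^{-(\alpha_j,\beta)}$. By (9),
$$\partial_k^-(w)S_{j,0}x=(\partial_k^-(w)x)f_{j,0}-c\,(\Psi_k^-(w)f_{j,0})\,\partial_k^-(w)x+\delta_{jk}(\Psi_j^-(w)-c)x .$$
This lies in $wU[[w]]$, so $U_f^+$ is preserved.

Since $\omega U_f^-=U_e^+$, taking orthogonal complements gives $\omega U_f^+=U_e^-$. The map $\omega$ intertwines the operators $S_{j,0}$ up to scalars, so $U_e^-$ is preserved. The remaining two algebras contain the zero modes. ∎

Let $\xi_0\in M^*$ take the coefficient of $v$. By simplicity, $\xi_0(m\,\mathcal U)=0$ implies $m=0$. In particular, a vector of content different from $\alpha_i$ that is killed by all $e_{j,n}$ is zero. Put
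$$m_{\mathbf a}=v\,f_{j_1,-n_1}\cdots f_{j_k,-n_k},\qquad \xi_{\mathbf b}(m)=\xi_0(m\,e_{l_k,p_k}\cdots e_{l_1,p_1}),$$
so that $G_i(\mathbf a,\mathbf b)=\xi_{\mathbf b}(m_{\mathbf a})$.

**Lemma 2** (cf. [MY]). *Each $M_\beta$ is finite-dimensional. Let $H\subset\mathbb Z$ be any half-line. Then $M$ is spanned by the vectors $vx$, with $x$ a monomial in the $f_{j,n}$, $n\in H$. Each $M_\beta^*$ is spanned by the functionals $m\mapsto\xi_0(my)$, with $y$ a monomial in the $e_{j,n}$, $n\in H$.*

*Proof.* We show by induction on the height of $\beta$ that some nonzero polynomial $p(w)$ kills $M_\beta f_j(w)$ for all $j$.

By (2), the coefficients of $(w-q^{b_{ij}})\,vf_j(w)$ are killed by all $e_{k,n}$, so they vanish. Suppose that $p$ works for $m$, and put $Z=mf_k(z)f_j(w)$. Then $p(z)Z=0$. By (3) we also have $(z-q^{-b_{jk}}w)\,p(w)Z=0$. Hence $p(q^{-b_{jk}}w)p(w)Z=0$, which completes the induction.

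Thus the operators $f_{j,n}$ on $M_\beta$ satisfy a linear recurrence in $n$ with constant coefficients. This proves the claims about $M$. The claim about $M_\beta^*$ follows by using the nondegenerate symmetric form $(vu,vu')=\xi_0(v\,u\,t(u'))$. ∎

So the $m_{\mathbf a}$ and $\xi_{\mathbf b}$ that index the matrix $G$ of Theorem 1 are bases of $M_\beta$ and $M_\beta^*$.

Let $V=v_0U\cong U$ be the right Verma module with $v_0e_j(z)=0$ and $v_0\psi_j^\pm(w)=v_0$. By (2), the vectors $v_0f_{k,n}$ are killed by all $e$'s. Hence $v_0U^\varepsilon$ is a submodule.

**Lemma 3.** *There is a module map $\lambda:v_0U^\varepsilon\to M$ with $\lambda(v_0f_{k,n})=\delta_{ik}v$ for all $k,n$.*

*Proof.* Define a functional $\phi$ on $v_0U^\varepsilon$ by $\phi(v_0f_{i,n})=1$ for all $n$, and $\phi=0$ on contents other than $\alpha_i$. Then
$$\phi(v_0f_{k,n}u)=\delta_{ik}\,\xi_0(vu)\qquad(u\in\mathcal U).$$
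Indeed, both sides vanish on $U_e^\varepsilon\,\mathcal U+U_0U^\varepsilon$, and they agree on $U_0$ by (1).

So for each $v'\in v_0U^\varepsilon$ there is a vector $\lambda(v')\in M$ with $\xi_0(\lambda(v')u)=\phi(v'u)$ for all $u$. It is unique by simplicity, and uniqueness makes $\lambda$ a module map. ∎

We write $\lambda(x)=\lambda(v_0x)$ for $x\in U^\varepsilon$, and put $\lambda(1)=0$. By Lemma 3 and (8),
$$\lambda(x)\psi_j^\pm(w)=\lambda(\Psi_j^\pm(w)x),\qquad \lambda(x)e_{j,n}=\kappa_j\,\lambda(\partial^+_{j,n}x-\partial^-_{j,n}x).\tag{11}$$

## 4. Composed currents

Let $\mathcal F^N$ be the left ideal of $U$ generated by the elements of degree at least $N$. Complete each component of fixed content and degree with respect to this filtration. Let $\hat U$ be the direct sum of these completions. Multiplication, the modes of $\Psi_j^\pm(w)$ and, by (9), the operators $\partial^-_{j,n}$ are continuous. They therefore extend to $\hat U$.

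Suppose that $U=B\otimes A$ for graded subalgebras, with $B$ in degrees $\le0$ and $A$ in degrees $\ge0$. Then $BA_{\ge N}=UA_{\ge N}$ is a left ideal containing every element of degree at least $N$. Hence
$$\mathcal F^N=BA_{\ge N}.\tag{12}$$
So $U$ embeds in $\hat U$, and elements of $\hat U$ are formal sums of homogeneous components in $B\otimes A$.

**Lemma 4.** *If $x\in\hat U$ has nonzero content and is killed by all $\partial^-_{j,n}$, then $x=0$.*

*Proof.* The map $f_{j,n}\mapsto e_{j,n}$ identifies $U$ with the algebra $U_e$ for the parameter $q^{-1}$. Inverting $q$ turns $g_{jk}(x)$ into $g_{jk}(1/x)$. So by (4), $\partial^-_{j,n}$ becomes, up to a nonzero scalar, the transpose of left multiplication by $f_{j,n}$.

Hence $x$ pairs to zero with all of $U_f$, for the parameter $q^{-1}$. By (12), $x$ is a formal sum of components in $U_e^-\otimes U_e^+$. By (F3), each component vanishes. ∎

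Define operators on $\hat U$, written on the right, by
$$x\cdot f_j(z)=xf_j(z)-f_j(z)\,\Psi_j^+(z)x,\qquad x\cdot\psi_j^\pm(w)=\Psi_j^\pm(w)x,\qquad x\cdot e_j(w)=-\kappa_j\,\partial_j^-(w)x .$$
If $\Psi_j^+(z)=\sum_{k\ge0}\Psi^+_{j,k}z^{-k}$, the first formula means
$$x\cdot f_{j,n}=xf_{j,n}-\sum_{k\ge0}f_{j,n-k}\,\Psi^+_{j,k}x,\tag{13}$$
and this sum converges in $\hat U$.

These operators satisfy (1), because the $\Psi$'s are commuting algebra automorphisms. They also satisfy (2). To see this, use (9) to get
$$\begin{aligned}\partial_k^-(w)\big(x\cdot f_j(z)\big)={}&(\partial_k^-(w)x)f_j(z)-g_{jk}(z/w)\,f_j(z)\,\partial_k^-(w)\Psi_j^+(z)x\\&+\delta_{jk}\,\delta(z/w)\big(\Psi_j^-(w)-\Psi_j^+(z)\big)x .\end{aligned}$$
On products of currents one checks that
$$\partial_k^-(w)\Psi_j^+(z)=g_{jk}(w/z)\,\Psi_j^+(z)\,\partial_k^-(w).$$
Both factors $g_{jk}$ are expanded in powers of $w/z$, so their product is 1. The sums may be rearranged, because in each coefficient the degrees of the right-hand factors tend to $+\infty$. The first line of the right side is therefore $(\partial_k^-(w)x)\cdot f_j(z)$, and (2) follows.

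All these operators are homogeneous, so they act on the product $\Pi$ of the degree components of $\hat U$. The element $\mathbf f=\sum_{n\in\mathbb Z}f_{i,n}\in\Pi$ satisfies $\mathbf f\cdot\psi_j^\pm(w)=g_{ij}(1/w)\,\mathbf f$.

**Lemma 5.** *There is a linear map $X:M\to\Pi$ with $X(v)=\mathbf f$ that commutes with all $f_{j,n}$ and $\psi_j^\pm(w)$. On $M_\beta$ with $\beta\ne\alpha_i$, it also commutes with all $e_{j,n}$.*

*Proof.* Let $y$ be a noncommutative polynomial in the symbols $f_{j,n}$, of fixed content and of length $\ell\ge1$. In the product $y\,e_{k,p}$, use (1) and (2) to move $e_{k,p}$ and the resulting $\psi$'s to the left.

We have $ve_{k,p}=0$. We also have $(\mathbf f\cdot e_{k,p})\cdot y=0$, since $\mathbf f\cdot e_{k,p}$ is a scalar and $1\cdot f_{j,n}=0$ by (13). The vectors $v$ and $\mathbf f$ have the same $\psi$-eigenvalues. Hence there is a single polynomial $y'$ of length $\ell-1$ with
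$$v\,y\,e_{k,p}=v\,y',\qquad (\mathbf f\cdot y)\cdot e_{k,p}=\mathbf f\cdot y'.$$

We claim that $vy=0$ implies $\mathbf f\cdot y=0$. This is clear in length 0. In length $\ell\geq1$, $vy=0$ gives $vy'=0$, so $\mathbf f\cdot y'=0$ by induction. Thus $\mathbf f\cdot y$ is killed by all $\partial^-_{k,p}$, and it vanishes by Lemma 4.

So $X(vy)=\mathbf f\cdot y$ is well defined, and it has the stated properties. ∎

Let $X_d(m)\in\hat U$ be the degree $d$ component of $X(m)$. Define $D:U\to\hat U$ by $D(x)=X_d(\lambda(x))$ for $x$ of degree $d$. By Lemmas 3 and 5,
$$D(xf_{j,n})=D(x)\cdot f_{j,n}+\varepsilon(x)\,\delta_{ij}f_{j,n},\qquad D\,\Psi_j^+(z)=\Psi_j^+(z)\,D.\tag{14}$$

Let $\Delta x=\sum x'\otimes x''$ be dual to the product of $U_e$, so that $\langle x,y_1y_2\rangle=\sum\langle x',y_1\rangle\langle x'',y_2\rangle$. By (4),
$$\Delta(xf_j(z))=\sum x'\otimes x''f_j(z)+\sum x'f_j(z)\otimes\Psi_j^+(z)x''.\tag{15}$$
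Hence, for fixed $x$, the degree of $x''$ is bounded below, and each degree occurs in finitely many terms. The map $\Delta$ is coassociative because the pairing is nondegenerate.

**Lemma 6.** *If $x$ has content $\beta$, then $\sum x'D(x'')=\beta_i\,x$ in $\hat U$.*

*Proof.* The sum converges; call it $W(x)$. By (14) and (15),
$$\begin{aligned}W(xf_j(z))&=\delta_{ij}\,xf_j(z)+\sum x'\big(D(x'')\cdot f_j(z)+f_j(z)\Psi_j^+(z)D(x'')\big)\\&=\delta_{ij}\,xf_j(z)+W(x)f_j(z).\end{aligned}$$
Since $W(1)=0$, the claim follows by induction. ∎

## 5. Proof of Theorem 1

We treat both equations at once. Let $(A,B,A',B')$ be one of
$$\text{(I)}\ \ (U_f^+,U_f^-,U_e^-,U_e^+),\qquad\qquad\text{(II)}\ \ (\sigma U_f^-,\sigma U_f^+,\sigma U_e^+,\sigma U_e^-).$$
In both cases:

- $A$ lies in degrees $\ge0$;
- $B$ lies in degrees $\le0$ and contains the $f_{j,n}$ with $n<0$;
- $\langle ab,a'b'\rangle=\langle a,a'\rangle\langle b,b'\rangle$.

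The canonical tensor $\Theta$ of $A\times A'$ is $R^+$ in case I and $(\sigma\otimes\sigma)R^-$ in case II.

The algebra $A$ is the orthogonal complement of the left ideal $U_eB'^\varepsilon$. Hence $\partial^+_{j,n}A\subset A$, and for $x\in A$ we may take all $x''$ in $A$.

Define four projections by
$$\pi_A(ab)=a\,\varepsilon(b),\quad\pi_B(ab)=\varepsilon(a)\,b,\quad P(ba)=\varepsilon(b)\,a,\quad P'(a'b')=a'\varepsilon(b').$$
By (12), $P$ extends continuously to a map $\hat U\to A$ that kills $B^\varepsilon\hat U$.

**Step 1: the differential equation.** Pairing the second leg of $\Theta$ with $x\in U$ gives $\pi_A(x)$. The canonical tensor of $B\times B'$ gives $\pi_B(x)$ in the same way. The product of these two tensors is the canonical tensor of $U_f\times U_e$. Therefore $x=\sum\pi_A(x')\pi_B(x'')$.

Put $E(x)=\sum\pi_B(x')D(x'')\in\hat U$. Lemma 6 and coassociativity give
$$\beta_i\,x=\sum\pi_A(x')\pi_B(x'')D(x''')=\sum\pi_A(x')E(x'').$$
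The regrouping is legitimate. The degree of $x'$ is bounded above, and $\pi_A$ kills negative degrees. So only finitely many terms occur for each degree of $x'''$.

Now let $x\in A$. The last sum is finite. It consists of $E(x)$ and of terms in which $x''\in A$ has smaller content. By induction, $E(x)\in A$. Hence $E(x)=PE(x)=PD(x)$, and
$$\beta_i\,x=\sum\pi_A(x')\,PD(x'')\qquad(x\in A).\tag{16}$$
Let $I$ be the tensor in the graded completion of $A\otimes A'$ that represents the map $PD:A\to A$. Then (16) says exactly that $\tau_i\partial_{\tau_i}\Theta=\Theta\,I$.

For $\xi\in M_\beta^*$, define $Y_d(\xi)\in A'$, of content $\beta$ and degree $-d$, by
$$\langle x,Y_d(\xi)\rangle=\xi(\lambda(x))\qquad(x\in A\text{ of content }\beta\text{ and degree }d).$$
The identity of $M_\beta$ is $\sum(G^{-1})_{\mathbf b\mathbf a}\,m_{\mathbf a}\otimes\xi_{\mathbf b}$. Therefore
$$I_\beta=\sum_{d\in\mathbb Z}\sum_{\mathbf a,\mathbf b}(G^{-1})_{\mathbf b\mathbf a}\;PX_d(m_{\mathbf a})\otimes Y_d(\xi_{\mathbf b}).\tag{17}$$

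It remains to compute the two legs. For $n\ge0$, and for $x\in U_f$ and $y\in U_e$ of content $\beta$, put
$$T_{j,n}x=xf_{j,-n}-\delta_{n0}\,q^{(\alpha_j,\beta)}f_{j,0}x,\qquad T'_{j,n}y=e_{j,n}y-\delta_{n0}\,q^{-(\alpha_j,\beta)}y\,e_{j,0}.$$
In case I, both $PT_{j,n}|_A$ and $P'T'_{j,n}|_{A'}$ equal $S_{j,n}$. For $n=0$ this uses Lemma 1 and the fact that the zero modes lie in $B$ and $B'$. In case II, both equal $\sigma S_{j,n}\sigma$, directly from the definitions.

**Step 2: the first leg.** The operator $T_{j,n}$ preserves $\ker P=B^\varepsilon U$. This is clear except for $n=0$ in case II. In that case $\sigma T_{j,0}\sigma$ is proportional to $S_{j,0}$ on each component of $U_f^+$. So $T_{j,0}$ preserves $B^\varepsilon$ by Lemma 1. Being a twisted derivation, it also preserves $B^\varepsilon U$.

Hence $PT_{j,n}=PT_{j,n}P$ on $\hat U$. By (13), every term of $x\cdot f_{j,-n}-T_{j,n}x$ begins with a negative mode, so it is killed by $P$. Therefore
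$$PX_d(mf_{j,-n})=PT_{j,n}\,PX_{d+n}(m),\qquad PX_d(v)=Pf_{i,d}.\tag{18}$$

**Step 3: the second leg.** For $x\in A$, the series $\partial_j^-(w)x$ lies in $U[[w]]$ and has constant term in $A$. In case I this follows from Lemma 1. In case II it follows from (9), since $A$ is generated by the nonnegative modes.

So for $n\geq0$ the element $x_1=\kappa_j(\partial^+_{j,n}-\partial^-_{j,n})x$ lies in $A$. By (10) and (11),
$$\langle x_1,y\rangle=\langle x,T'_{j,n}y\rangle=\langle x,P'T'_{j,n}y\rangle,\qquad\lambda(x_1)=\lambda(x)e_{j,n}.$$
Writing $(e_{j,n}\xi)(m)=\xi(me_{j,n})$, we conclude that
$$Y_d(e_{j,n}\xi)=P'T'_{j,n}\,Y_{d+n}(\xi),\qquad Y_d(\xi_0)=\kappa_i^{-1}P'e_{i,-d}.\tag{19}$$

**Conclusion.** In case I, substituting (18) and (19) into (17) gives
$$I_\beta=\kappa_i^{-1}\sum_d\sum_{\mathbf a,\mathbf b}(G^{-1})_{\mathbf b\mathbf a}\;S_{\mathbf a}P^+f_{i,d+|\mathbf a|}\otimes S_{\mathbf b}P^-e_{i,-d-|\mathbf b|}=I_\beta^{i,+}.$$
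In case II the same substitution gives $(\sigma\otimes\sigma)I_\beta=I_\beta^{i,-}$. Since $\sigma$ reverses products, both equations (6) follow.

They say that $\beta_iR^+_\beta=\sum_{\gamma<\beta}R^+_\gamma I^{i,+}_{\beta-\gamma}$, and the same in the opposite order for $R^-$. Iterating with $i=i(\beta)$ gives (7). ∎

## 6. Proof of Theorem 2

Let $N\subset M$ be the span of the $m_{\mathbf a}$ with $\mathbf a$ ordinary. Put $\tilde M=V/\ker\lambda=\mathbb Cv_0\oplus M$. In this module $v_0f_{k,n}=\delta_{ik}v$. Hence
$$\tilde N=\mathbb Cv_0\oplus N=v_0\,U_q(\mathfrak g)$$
is a quotient of the parabolic Verma module of highest weight 0 attached to the node $i$.

**Lemma 7.** *Let $K$ be a set of nodes not containing $i$, with Weyl group $W_K$. If $\gamma\in W_K\alpha_i$, then $M_\gamma=N_\gamma$, and this space is one-dimensional.*

*Proof.* Let $M'$ be the span of the vectors obtained from $v$ by the $f_{j,n}$ with $j\in K$. It is a module over the quantum loop algebra of $K$. It is simple, because any nonzero homogeneous vector of $M'$ can be carried to $v$ by $e$'s, whose nodes necessarily lie in $K$.

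Regard $M'$ as a left module through $\sigma$. For $j\in K$ put $k=-2b_{ij}/b_{jj}\ge0$. The $j$-th component of the highest $\ell$-weight is
$$g_{ij}(w)=q_j^k\,\frac{Q(q_j^{-1}/w)}{Q(q_j/w)},\qquad Q(u)=\prod_{s=0}^{k-1}\big(1-q_j^{k-1-2s}u\big).$$
By the classification by Drinfeld polynomials [CP], $M'$ is finite-dimensional. So the characters of $M'$ and of its submodule $vU_q(\mathfrak g_K)$ are $W_K$-invariant. Both have multiplicity one at $\alpha_i$. ∎

**(a)** This parallels the irreducibility of cominuscule Kirillov–Reshetikhin modules over $U_q(\mathfrak g)$ [Ch].

Let $K$ consist of all nodes other than $i$. The roots with $\alpha_i$-coefficient 1 are the weights of an irreducible $\mathfrak g_K$-module with lowest weight $\alpha_i$. Since $\theta_i=1$, its highest weight is $\theta$. So $\theta\in W_K\alpha_i$, and $M_\theta\subset N$ by Lemma 7.

The affine Chevalley generator $E_0$ has weight $-\theta$, so $v_0E_0\in M_\theta\subset\tilde N$. It commutes with all $f_{j,0}$, so it preserves $\tilde N$. Thus $\tilde N$ is stable under $U_q(\hat{\mathfrak b}_+)$, which contains all $f_{j,n}$ with $n>0$. Lemma 2 now gives $N=M$.

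By the symmetric form used in Lemma 2, the $\xi_{\mathbf b}$ with $\mathbf b$ ordinary span each $M_\beta^*$. So $G$ can be chosen on ordinary words, and $M$ is simple over $U_q(\mathfrak g)$. In left module notation,
$$e_{l_1,0}\cdots e_{l_k,0}\,f_{j_k,0}\cdots f_{j_1,0}\,v=G_i(\mathbf a,\mathbf b)\,v,$$
which is the Shapovalov form for the highest weight $-\alpha_i$.

**(b)** In these types every connected subdiagram has a cominuscule node. Choose a connected component $J$ of the support of $\gamma$, and let $i=i(\gamma)$ be cominuscule in $J$.

Let $k$ belong to another component. Then $f_{k,n}$ kills $v$ and commutes with the $f_{j,m}$ for $j\in J$. So for $\beta\le\gamma$ we have $M_\beta=0$ unless $\beta$ is supported on $J$. For such $\beta$, the matrix $G_i$ is the same as for $\mathfrak g_J$, and (a) applies.

**(c)** Passing to the subdiagram $\{i,\dots,r\}$, we may assume $i=1$. The parabolic Verma module has the character of a polynomial ring with generators of contents $\alpha_1+\dots+\alpha_k$, $1\le k\le r$. So $\dim M_\beta\le1$, and $M_\beta=0$ unless $n_1\ge\dots\ge n_r$.

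Take $\mathbf a=\mathbf b$ to be the ordinary word $1^{n_1-1}2^{n_2}\cdots r^{n_r}$, and use left module notation. If $u$ is an $\mathfrak{sl}_2$-highest vector of weight $h$, then
$$e^nf^nu=[n]!\,[h][h-1]\cdots[h-n+1]\,u .$$
We apply this with $(h,n)=(-2,n_1-1)$ at node 1, and with $(h,n)=(n_{j-1},n_j)$ at each node $j\ge2$. This gives
$$G_1(\mathbf a,\mathbf a)=(-1)^{n_1-1}[n_1-1]!\,[n_1]!\prod_{j=2}^r\frac{[n_j]!\,[n_{j-1}]!}{[n_{j-1}-n_j]!}\ne0 .$$
Substituting into (5) proves (c). ∎

## 7. Proof of Theorem 3

We work in case I of Section 5, so $A=U_f^+$. Write $A_{\beta,d}$ for its part of content $\beta$ and degree $d$.

**(a)** The tensor in question represents the map $PX_d\circ\lambda$ on $A_{\beta,d}$. It suffices to show that, for large $d$, the map $\lambda:A_{\beta,d}\to M_\beta$ is onto and $PX_d$ is injective on $M_\beta$.

By Lemma 2, $M_\beta$ is spanned by finitely many vectors $vx_s$, with $x_s$ a monomial in positive modes. We have $vx_s=\lambda(f_{i,d-\deg x_s}\,x_s)$, and the argument lies in $A$ for large $d$. This proves surjectivity.

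By (9), the operators $\partial^-_{j,n}$ with $n<0$ preserve $\ker P=\sum_k\sum_{p\le0}f_{k,p}U$. By continuity they also preserve the kernel of $P$ on $\hat U$. By Lemma 2, there are finitely many monomials $y_s$ in the $e_{j,n}$ with $n<0$ such that the functionals $\xi_0(\,\cdot\,y_s)$ span $M_\beta^*$. For $m\in M_\beta$, Lemma 5 gives
$$X_d(m)\cdot y_s=\xi_0(my_s)\,f_{i,d+\deg y_s}.$$
If $PX_d(m)=0$, the left side lies in $\ker P$. For large $d$ this forces $\xi_0(my_s)=0$ for all $s$, so $m=0$.

**(b)** By (18), the elements $S_{\mathbf a}f_{i,d}$ with $\mathbf a$ ordinary span $PX_d(N)$. By the proof of (a), it suffices to find a root $\beta$ with $M_\beta\ne N_\beta$.

*Choice of $\beta$.* Inspection of the Dynkin diagrams shows that $i$ lies in a connected subdiagram $J$ of one of two kinds:

- $J$ is not of type A, and $i$ is the node adjacent to the affine node of $J$;
- $J=G_2$, and $i$ is the short node.

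In both cases $\mathfrak g_J$ has exactly one root $\beta$ with $\beta_i=2$.

Put $K=J\setminus\{i\}$. Let $\mathfrak u_k\subset\mathfrak g_J$ be spanned by the root vectors with $\alpha_i$-coefficient $k$. The $\mathfrak g_K$-module $\mathfrak u_1$ is irreducible, and $\mathfrak u_2$ is trivial. The bracket is an invariant symplectic form on $\mathfrak u_1$. It follows that $\mathrm{Sym}^2\mathfrak u_1$ has no invariants, and that $\gamma=\beta-\alpha_i$ is the highest weight of $\mathfrak u_1$. By Lemma 7, $M_\gamma=N_\gamma$ is a line.

Suppose that $M_\beta=N_\beta$. In the parabolic Verma module of $\mathfrak g_J$, the part with $\alpha_i$-coefficient 2 has the character of $\mathrm{Sym}^2\mathfrak u_1\oplus\mathfrak u_2$. Therefore
$$M_\beta=Z\oplus\sum_{j\in K}N_{\beta-\alpha_j}f_{j,0},\qquad\dim Z\le1,\tag{20}$$
where $Z$ is the space of $U_q(\mathfrak g_K)$-invariants.

*An identity in degree one.* Put $C_\nu=A_{\nu,1}$. By (F1), this is a line if $\nu$ is a root and zero otherwise. Let $\mu=PX_1:M_\nu\to C_\nu$. For $m\in M$ and $x\in C_\nu$,
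$$\mu(mf_{j,0})=S_j\mu(m),\qquad\lambda(x)e_{j,0}=\lambda(\kappa_j\partial^+_{j,0}x),\qquad\mu\lambda(x)=\nu_i\,x .$$
The first identity is (18). The second follows from (11) and Lemma 1. The third is (16) in degree one, since the degree 0 part of $A$ is $\mathbb C$.

We have $C_{\beta-\alpha_j}=0$ for $j\in K$. So $\mu$ kills the second summand in (20), and $\lambda(C_\beta)\subset Z$. By the third identity, $\mu$ is injective on $Z$. The same identity shows that $\lambda$ and $\mu$ are mutually inverse in content $\gamma$.

For $m\in M_\gamma$, let $p(m)$ be the $Z$-component of $mf_{i,0}$. Then
$$\lambda(S_i\mu(m))=2\,p(m),\tag{21}$$
because both sides lie in $Z$ and $\mu$ sends both to $2S_i\mu(m)$.

Let $\nu$ run over the $\alpha_i$-string of roots through $\gamma$. For $x\in C_\nu$ and $n<0$, the element $\partial^+_{i,n}x\in A$ has nonzero content and degree at most 0, so it vanishes. Then (9) gives
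$$[\kappa_i\partial^+_{i,0},S_i]=\kappa_i\big(q^{(\alpha_i,\nu)}-q^{-(\alpha_i,\nu)}\big)\quad\text{on }C_\nu .$$
So these lines form an irreducible $U_{q_i}(\mathfrak{sl}_2)$-module. Hence $\kappa_i\partial^+_{i,0}S_i$ acts on $C_\gamma$ by a product $c$ of two nonzero $q_i$-integers. Applying $e_{i,0}$ to (21), we get
$$c\,m=2\,p(m)\,e_{i,0}\qquad(m\in M_\gamma).\tag{22}$$

*Reduction modulo 2.* Since $q$ is transcendental, we can form the localization $\mathcal O\subset\mathbb C$ of $\mathbb Z[q]$ at the prime ideal $(2)$. All nonzero $q_j$-integers, and all $1-q^k$ with $k\ne0$, are units of $\mathcal O$.

Let $\Lambda$ be the $\mathcal O$-span of the $m_{\mathbf a}$ with $\mathbf a$ ordinary. It is stable under the Chevalley generators of $U_q(\mathfrak g)$. It is therefore stable under the quantum Casimir operator $\Omega$ of $U_q(\mathfrak g_K)$ [Lu, §6.1]. Indeed, by the product formula for the quasi-R-matrix, the only denominators in $\Omega$ are quantum integers.

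On $N_\beta$, the operator $\Omega$ is diagonalizable. It equals 1 on $Z$, and its eigenvalues on the second summand of (20) have the form $q^k$ with $k\neq0$. So the projection onto $Z$ is a product of operators $(\Omega-q^k)/(1-q^k)$, and it preserves $\Lambda_\beta$.

Since $c$ is a unit, (22) gives $\Lambda_\gamma=2\Lambda_\gamma$. But $\Lambda_\gamma$ is nonzero and finitely generated. This contradicts Nakayama's lemma, so $M_\beta\neq N_\beta$. ∎
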